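# Monte Carlo without Transient Matrices: Exact Metastable Lifetimes in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** An algorithm is presented that samples exactly the exit time and exit state of a reversible Markov chain from a trap, without listing the states of the trap. It is applied to metastable decay in the $L\times L$ Ising ferromagnet with Metropolis dynamics. For fields $|H|\le J$, temperatures $T\le |H|/(5\ln L)$, and $L$ at least twice the critical droplet size $\ell_c$, it is proved to sample the exact lifetime at a mean cost polynomial in $L$, uniformly in $T$ and $H$. The same holds for the configuration at any prescribed time during the decay. Methods that list their transient states, including Monte Carlo with absorbing Markov chains and kinetic path sampling, are shown to cost at least of order $L^{\lfloor \ell_c/2\rfloor-2}$, however those states are chosen.

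PACS: 02.70.Uu, 05.10.Ln, 05.50.+q, 64.60.My

---

Monte Carlo (MC) simulation [1] serves both to compute equilibrium averages and to follow a system in time. For the first task any dynamic with the right equilibrium distribution will do. For the second the dynamic is part of the model, and an accelerated method must reproduce it. The $n$-fold way [2] does so by skipping rejected moves. Novotny's Monte Carlo with absorbing Markov chains (MCAMC) [3] skips a whole sojourn in a set of $s$ transient states, using the $s\times s$ matrix of transitions among them. The linear algebra and the choice of the set have since been refined by graph transformation [4], basin finding [5], kinetic path sampling [6], and subnetwork sweeping [7]. All these methods list the transient states. For nucleation this is a serious restriction: at fixed $s$ the cost still grows exponentially with $1/T$ [3], while the number of subcritical states is exponential in the size of the critical droplet.

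Projective dynamics [8] and path-sampling methods [9] avoid the list, but they estimate rates or mean times and do not sample the exact law of the lifetime. Closest to the present approach is $\kappa$-dynamics [10], which shoots trajectories from a dividing surface in the manner of Bennett and Chandler [11]. Its waiting time is exponential, which is the true law only in the limit of complete equilibration within the trap.

In this Letter the transient matrix is eliminated with no approximation. Escapes are generated by backward shooting, as in Refs. [10,11]. The enormous number of failed excursions that precede an escape is accounted for exactly by examining, on average, a bounded number of them. This uses the clan-of-ancestors construction that Ferrari, Fernández, and Garcia developed for equilibrium sampling of loss networks [12]. Nesting the resulting step on two levels reduces the cost of the Ising problem of Ref. [3] from exponential to polynomial. To my knowledge, no exact algorithm with such a bound was previously known. Costs count operations on real numbers and draws of uniform random numbers, and all implied constants are absolute.

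Consider an irreducible Markov chain on a finite state space. Its transition probabilities $p(x,y)$ obey detailed balance with weights $w(x)$, so the conductance $c(x,y)=w(x)p(x,y)$ is symmetric. A *trap* is a proper subset $R$ of the states, with a reference state $o\in R$. Normalize $w(o)=1$ and put

$$\gamma=1-p(o,o),\qquad \rho=\sum_{x\in R\setminus\{o\}}w(x). \tag{1}$$

We assume $\gamma<1$. A *cycle* is the part of a trajectory between successive visits to $o$, and $\chi$ is the probability that a cycle leaves $R$.

Two standard facts will be used [13]. First, a cycle spends on average $w(x)$ steps at $x$ and makes the move $x\to y$ on average $c(x,y)$ times. Hence the mean exit time from $o$ is at most $(1+\rho)/\chi$. Second, if a path with conductances $c_i$ joins $o$ to a set, a cycle reaches that set with probability at least $(\sum_i1/c_i)^{-1}$. These lower bounds add for edge-disjoint paths (Rayleigh's principle).

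A *sampler* for a measure $\mu$, with constant $Z$, returns each object $z$ with probability $\mu(z)/Z$ and otherwise fails. By rejection it also gives a sampler, with the same constant, for any computable measure smaller than $\mu$. The algorithm has three inputs:

- a state sampler for $w$ on $R$, with constant $Z$;
- an exit sampler for $c(x,y)$ on pairs $x\in R$, $y\notin R$, with constant $\Phi$ (necessarily $\Phi\ge\chi$);
- a routine for *shots*, which run the chain from a given state until it is at $o$ or outside $R$, and report the final state and the number of steps. A shot from $o$ has length zero.

> **(I)** *Algorithm 0)–4) below samples the exit time and exit state from $R$, starting at $o$, with their exact joint law. Suppose that $\gamma\le2/3$ and $\rho\le1/8$, and that each step, sampler call and shot has mean cost at most $C$. Then its mean cost is $O[(\Phi/\chi+Z)C]$.*

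Neither the number of states in $R$ nor the smallness of $\chi$ enters by itself, and $\chi$ need not be known.

An *excursion* is a path $e=(z_0,\dots,z_n)$ with $z_0=o$, $z_1\ne o$, and interior states in $R\setminus\{o\}$, which ends either at $o$ (a *loop*) or outside $R$ (an *escape*). The path probabilities $P(e)$ sum to $\gamma$. Cutting $e$ at its move from $z_j=x$ to $z_{j+1}=y$ and using detailed balance gives

$$P(e)=c(x,y)\,P(z_j,z_{j-1},\dots,z_0)\,P(z_{j+1},\dots,z_n). \tag{2}$$

The last two factors are the probabilities of shots from $x$ and from $y$.

Let excursions arrive at real times $u\ge0$ as a Poisson process $\Pi$ with intensity

$$\alpha P(e)\,du,\qquad \alpha=-\gamma^{-1}\ln(1-\gamma). \tag{3}$$

An arrival of length $n$ has end time $b=\lfloor u\rfloor+n$ and is *active* during $(u,b]$. It is *accepted* if no previously accepted arrival is active at $u$. Lay each accepted excursion on the steps from $\lfloor u\rfloor$ to $b$, and let the system sit at $o$ otherwise.

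Up to the end of the first accepted escape, this reproduces the chain. Indeed, suppose the system is at $o$ at an integer time. The next unit interval has no arrival with probability $e^{-\alpha\gamma}=1-\gamma$, and its first arrival is $e$ with probability $P(e)$. Arrivals after the end of $e$ are independent of the past.

The algorithm reveals only a small part of $\Pi$:

0) The system is at $o$. Start a clock at zero.

1) At the times of a Poisson process of rate $\alpha\Phi$, draw $(x,y)$ from the exit sampler and fire a shot from $x$. Stop at the first trial whose shot ends at $o$. Let $t$ be the time of this trial and $n-1$ the length of the shot.

2) List the loops active at $t$, then the loops active at their arrival times, and so on.

3) Go through the list in order of arrival to find which loops are accepted.

4) If no accepted loop is active at $t$, the system exits to $y$ at step $\lfloor t\rfloor+n$. Otherwise add the end time of that loop to the elapsed time and return to 0).

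Step 2) is built from *queries*. To query a time $t'$, put $i=\lceil t'\rceil-1$ and make a Poisson number of trials with mean $\alpha Z$. In each, draw $x$ from the state sampler, make one step $x\to y$, and fire independent shots from $x$ and $y$. Discard the trial if $x=y=o$ or if either shot fails to end at $o$. Otherwise, with shot lengths $j$ and $k$ and $U$ uniform on $(0,1)$, set

$$u=i-j+U,\qquad b=i+1+k, \tag{4}$$

and keep the loop if $0\le u<t'$.

The first query is at $t_0=t$. Each subsequent query time $t_i$ is the latest listed arrival time below $t_{i-1}$, and at $t_i$ only loops with $b<t_{i-1}$ are added to the list. Step 2) ends when no listed arrival time remains to be queried.

To prove (I), note that by Eq. (2) a trial in step 1) produces the escape $e$ with probability $P(e)/\Phi$. Thus $t$ is the first arrival of an escape in $\Pi$, and it is independent of the loops. By Eq. (2) again, a query produces each loop $e$, with each choice of the cut $j$, at intensity $\alpha P(e)$. It therefore samples exactly the loops of $\Pi$ that are active at $t'$.

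The regions $\{u<t_i\le b<t_{i-1}\}$, with $t_{-1}=\infty$, are disjoint, and each is determined by earlier results. They may therefore be sampled afresh. A loop that is active at $t_i$ and has $b\ge t_{i-1}$ is also active at $t_{i-1}$, so by induction it is already listed. The search ends because $[0,t]$ contains finitely many arrivals.

The final list contains every loop that could block the escape or a listed loop. By induction on arrival time, step 3) assigns each listed loop its true status. If the escape is blocked, the system is at $o$ at the end time of the blocking loop, and all arrivals between $t$ and that time are rejected. Later arrivals have not been examined, so restarting is exact.

For the cost, Eq. (2) shows that the number of loops kept by a query is Poisson with mean at most

$$\alpha\sum_{x,y\in R,\ (x,y)\neq(o,o)}c(x,y)\le2\alpha\rho<\tfrac12, \tag{5}$$

since $\alpha\le\frac32\ln3$. The number of queries is thus dominated by the total size of a subcritical Poisson branching process, which has bounded first and second moments. This also bounds the cost of handling the list. The first query is empty with probability at least $e^{-1/2}$, so there are on average fewer than two passes through 0)–4). Each pass makes on average $\Phi/\chi$ trials in step 1) and $O(Z)$ in step 2). This proves (I). For $R=\{o\}$ there are no loops, and one recovers the $s=1$ step of Ref. [3].

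The algorithm can also be stopped at an integer deadline $D$. Cut all excursions at step $D$, and count any that is then still in $R$ as a loop with end time $D$, recording its final state. In a query, stop the shot from $y$ at step $D$, and count it as returning if it is then in $R$. In step 1), discard escapes that would end after $D$, and set $t=D$ if the clock reaches $D$ first. The state at $D$ is the final state of the accepted loop active at $D$, or $o$ if there is none. The proof of exactness and Eq. (5) are unchanged. The discarded escapes are in $R\setminus\{o\}$ at step $D$, so their mean number is at most $\alpha\rho$, and the cost bound persists.

We now turn to the nearest-neighbor Ising ferromagnet with coupling $J$ on a periodic square lattice of $N=L^2$ sites, in a field $H=-h$, with $k_B=1$. Each step picks a uniformly random spin and attempts a Metropolis flip. Identify a configuration with its set $x$ of negative spins, so that the metastable state is $\emptyset$. Let $m$ be the first step at which the system is in $B=\{x:|x|\ge N/2\}$. Starting from $\emptyset$, $m/N$ is the lifetime studied in Ref. [3]. Throughout,

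$$0<h\le J,\qquad \kappa=2J/h,\qquad \ell_c=\lceil\kappa\rceil,\qquad L\ge\max(12,2\ell_c). \tag{6}$$

Integer values of $\kappa$ are allowed. The nucleation barrier is $\Gamma=2hg$, where $g=2\kappa\ell_c-\ell_c(\ell_c-1)-1$ [14,15].

> **(II)** *For any initial configuration and any deadline $D\le\infty$, the algorithm constructed below samples the step $\min(m,D)$ and the configuration at that step with their exact joint law. If $T\le h/(5\ln L)$, its mean cost is $O(N^{14})$, uniformly in $T$, $h$ and $D$.*

> **(III)** *If $T\le h/(5\ln L)$ and $\ell_c\ge4$, a trajectory from $\emptyset$ visits on average at least $(L-2)^{\lfloor\ell_c/2\rfloor}/(16N)$ configurations before step $m$ that are inequivalent under lattice symmetries.*

In MCAMC and its refinements [3–7], every state of the underlying trajectory belongs to one of the listed transient sets. Statement (III) is therefore a lower bound on their cost, for any choice of those sets. For $L=2\ell_c$ the bound is $\exp[\Omega(L\ln L)]$, whereas (II) is polynomial.

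Let $S(x)$ be half the number of broken bonds, and put $q=e^{-2h/T}$ and $\varepsilon=q^{\kappa-1}\le q$. The Boltzmann weight is $q^{\kappa S(x)-|x|}$. Adding to $x$ a site with $n$ neighbors in $x$ changes $S$ by $2-n$. The acceptance probabilities are

| $n$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| addition | $q^{2\kappa-1}$ | $\varepsilon$ | $1$ | $1$ | $1$ |
| removal | $1$ | $1$ | $q$ | $q^{\kappa+1}$ | $q^{2\kappa+1}$ |

Call a flip *downhill* if its entry is 1 and *uphill* otherwise. Every flip that increases $S$ has acceptance probability at most $\varepsilon$. The samplers below are valid at all temperatures. For the estimates we assume the temperature condition of (II), which reads $q\le N^{-5}$.

The traps are defined by the bootstrap closure familiar from Refs. [14,16]. The closure $[x]$ is obtained from $x$ by repeatedly adding sites with at least two neighbors in the set, so $S([x])\le S(x)$. A closed set other than the whole lattice consists of rectangles with sides at most $L-2$ and of winding strips of width at most $L-2$. No site is adjacent to two components.

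A strip of width one is a *ring*. The *lines* of a closed set are the rows and columns of its rectangles and the adjacent pairs of sites in its rings. Its *thickness* $\ell$ is the length of its shortest line, or $\infty$ if it has none.

The system reaches a closed set quickly. The function $2S(x)-|x|$ lies in $[-N,2N]$. It drops by at least 1 in a downhill flip and rises by at most 5 in an uphill flip. If $x$ is not closed, a downhill flip is available, so the mean change per step is at most $-1/N+5q\le-1/(2N)$. Hence

$$\text{mean number of steps to reach a closed set}\le6N^2. \tag{7}$$

These steps contain on average at most one uphill flip, and therefore $O(N)$ accepted flips in all.

For a closed set $a$ with $0<|a|<N/2$, the *small trap* is $R_a=\{x:[x]=a\}$, with reference state $a$. Normalizing $w(a)=1$, we have on $R_a$

$$w(x)=q^{\kappa[S(x)-S(a)]+|a\setminus x|}\le q^{|a\setminus x|}. \tag{8}$$

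The right-hand side is sampled by deleting each site of $a$ independently with probability $q/(1+q)$. Thus $Z\le e^{Nq}$ and $\rho\le e^{Nq}-1\le1/8$. Also $\gamma\le\frac12+\varepsilon\le\frac23$.

If flipping the site $v$ takes $x\in R_a$ to $y\notin R_a$, then

$$c(x,y)\le\frac{q^{|a\setminus x|}}{N}\Big(\varepsilon+\#\{\text{lines }\lambda\text{ of }a:\ x\cap\lambda\subseteq\{v\}\}\Big). \tag{9}$$

To see this, note that an addition changes the closure only if $v\notin a$. Then $v$ has at most one neighbor in $x$, and the acceptance probability is at most $\varepsilon$. A removal changes the closure only if $v$ has at most one neighbor in $x$, so that $S(y)<S(x)$. If $S(x)>S(a)$, Eq. (8) supplies a factor $q^\kappa\le\varepsilon$.

It remains to treat removals with $S(x)=S(a)$. Since $S$ is additive over components, $S(x\cap r)=S(r)$ for the component $r$ of $a$ that contains $v$. There are three cases.

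- If $r$ is a rectangle, $y$ misses one of its lines. Otherwise each row and column of $r$ would contribute two broken bonds, giving $S(y\cap r)\ge S(r)$.
- If $r$ is a ring, $y$ misses $v$ and one of its neighbors in the ring.
- If $r$ is a wider strip, every addition that completes $x\cap r$ to $r$ must have exactly two neighbors, whereas the last one would have at least three. So $x\supseteq r$ and $v$ has at least three neighbors, a contradiction.

This proves Eq. (9).

The right-hand side of Eq. (9), as a measure on pairs $(x,v)$ with $x\subseteq a$, is a mixture of product measures. To sample it, choose $v$ and either the term $\varepsilon$ or a line $\lambda$, in proportion to the mass of that term. Remove $\lambda\setminus\{v\}$ if a line was chosen, and delete the remaining sites independently as before. Since $\sum_\lambda|\lambda|\le2N$, the total mass is

$$\Phi_a\le e^{Nq}\Big[\varepsilon+\frac1N\sum_\lambda(|\lambda|+Nq)q^{|\lambda|-1}\Big]\le2\varepsilon+3q^{\ell-1}, \tag{10}$$

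where the lines contribute at most the last term.

One way out of $R_a$ is to add a site adjacent to $a$, with conductance $\varepsilon/N$. Another, if $\ell<\infty$, is to remove a shortest line along the boundary, site by site from one end. The conductances on this path are $q/N,\dots,q^{\ell-1}/N$ and finally $q^{\ell-1}/N$. Rayleigh's principle gives

$$\chi_a\ge\max\Big(\frac{\varepsilon}{N},\frac{q^{\ell-1}}{3N}\Big),\qquad\frac{\Phi_a}{\chi_a}\le11N. \tag{11}$$

Shots in $R_a$ are made by standard MC, recomputing the closure in $O(N)$ operations after each accepted flip. By Eq. (7) a shot costs $O(N^2)$. By (I), an exact exit from $R_a$ costs $O(N^3)$.

The lower level of the algorithm is a *run*. It makes standard MC steps while the configuration is not closed, and applies (I) to $R_a$ whenever the configuration is a closed set $a$. It stops at the first step $\sigma$ at which the system is at $\emptyset$ or in $B$. Small traps contain none of these states, so a run is exact. Its cost is controlled by the following estimate, which holds for every initial configuration:

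$$\langle\sigma\rangle=O(N^{15/2}/\varepsilon). \tag{12}$$

To prove Eq. (12), we describe an attempt, starting from any state, that lasts on average $O(N^{3/2}/\varepsilon)$ steps and reaches $\emptyset$ or $B$ with probability $\Omega(N^{-6})$. Repeating attempts then gives the bound. First wait for a closed set $a$, using Eq. (7). We may assume $0<|a|<N/2$. For a component of thickness $\ell$ put $\theta=q^{\ell-1}/\varepsilon$, and call it *thin* if $\theta\ge16N^2$. A component with $\ell=1$ is always thin.

Suppose all components of $a$ are thin. End the attempt at $\emptyset$ or at the first addition of a site outside the current closure. Until then the closure can only shrink, so it takes at most $N$ nonempty values, all with thin components. By Eqs. (7) and (11), each value persists on average for at most

$$6N^2+\frac98\cdot\frac{3N}{16N^2\varepsilon}\le\frac1{2N\varepsilon}$$

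steps. The mean duration is thus at most $1/(2\varepsilon)$. An outside addition has probability at most $\varepsilon$ per step, so the attempt ends at $\emptyset$ with probability at least $1/2$.

Suppose instead that some component $r$ is not thin, so that its thickness is at least 2. Let $r'$ be $r$ with a new row attached along a longest side, or with a new ring attached if $r$ is a strip. Let $\ell'\ge2$ be the number of new sites. Since $|r|<N/2$ and $L\ge12$, $r'$ is again a closed rectangle or strip.

Let the steps occur at the times of a Poisson process of rate $N$, which merely divides mean durations by $N$. Each spin then flips at a rate equal to its acceptance probability. Addition rates increase with $x$, and removal rates decrease with $x$. By the monotone coupling for attractive spin systems [17], a trajectory that initially contains $r$ can be made to contain at all times an auxiliary trajectory $Y$, which starts at $r$ and rejects all additions outside $r'$. The dynamic of $Y$ obeys detailed balance with the same weights.

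Follow $Y$ through its cycles from $r$, allowing three kinds of flips: those within $R_r$, the addition of a new site to $r$ itself, and the downhill flips that follow such an addition. Any other flip is a failure, and reaching $r'$ is a success.

A cycle begins with the addition of a new site with probability $\ell'\varepsilon/N$. The only downhill flips are then its removal, which ends the cycle, and one or two extensions along the new row. Once two new sites are present, only extensions are downhill. At most $L$ flips follow. Each takes at most $N$ steps on average and is uphill with probability at most $Nq$. All other failures are exits from $R_r$ at states $x\ne r$, and are bounded by Eqs. (9) and (10). The probabilities of success and failure per cycle therefore satisfy

$$P_+\ge\frac{\ell'\varepsilon}{3N},\qquad P_-\le\frac{\ell'\varepsilon}{N}\,LNq+2Nq\varepsilon+3q^{\ell-1},\qquad\frac{P_-}{P_+}\le5N\theta+4N^2q. \tag{13}$$

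A cycle lasts on average at most $1+\rho+\ell'L\varepsilon\le2$ steps. This stage of growth is therefore decided within $2/P_+\le3N/\varepsilon$ steps on average, and it succeeds with probability $P_+/(P_++P_-)$.

After a success, repeat with $r'$ in place of $r$. End the attempt at the first failure or when the area reaches $N/2$, which takes at most $2L$ stages. In the first two stages $\theta<16N^2$, so each succeeds with probability at least $1/(81N^3)$. By then the thickness has increased, so $\theta<16N^2q$, and each later stage fails with probability at most $81/N^2$. The attempt thus reaches $B$ with probability at least

$$(81N^3)^{-2}\,(1-162L/N^2)=\Omega(N^{-6}),$$

and its stages last on average at most $6LN/\varepsilon$ steps in all. This proves Eq. (12).

Every change of closure changes $S$. Flips that increase $S$ have probability at most $\varepsilon$ per step and increase it by at most 2, and $0\le S\le N$. The mean number of changes of closure in a run is therefore at most $N+3\varepsilon\langle\sigma\rangle=O(N^{15/2})$. Each value of the closure costs $O(N^3)$, so

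$$\text{mean cost of a run}=O(N^{21/2}). \tag{14}$$

Runs alone would return to $\emptyset$ exponentially often. The upper level removes these returns by applying (I) to the *large trap*

$$R_*=\{x:[x]\text{ is empty or a union of rectangles, with }S([x])\le2\ell_c-1\}, \tag{15}$$

with reference state $\emptyset$ and $w(\emptyset)=1$. Membership depends only on the closure, so a run detects the exit from $R_*$ and can serve as a shot.

Let $x\in R_*$ have a closure $a$ with $j\ge1$ rectangles, and put $A=\ell_c(\ell_c-1)$. A rectangle with semiperimeter $k\ge2$ has area at most $\lfloor k^2/4\rfloor$, and

$$\lfloor k^2/4\rfloor+\lfloor k'^2/4\rfloor\le\lfloor(k+k')^2/4\rfloor-2\qquad(k,k'\ge2).$$

Hence $|a|\le A-2(j-1)$. In particular $R_*$ is disjoint from $B$. Moreover, $\kappa k-\lfloor k^2/4\rfloor$ increases on $2\le k\le2\ell_c-1$, starting from $2\kappa-1\ge3$, so $w(a)\le q^{3j}$. With $\nu(x)=q^{2(j-1)+|a\setminus x|}$, these bounds and Eq. (8) give

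$$w(x)\le q^3\nu(x),\qquad q^{A-|x|}\le\nu(x). \tag{16}$$

To sample $\nu$, choose $j\le\ell_c$ with probability proportional to $N^{2j}q^{2(j-1)}$. Choose $j$ rectangles independently, each uniformly from the $N^2$ choices of a corner and two side lengths. Obtain $x$ from their union $a$ by deleting sites with probability $q/(1+q)$. Fail unless $x\in R_*$ and the chosen rectangles are the components of $[x]$ in a fixed canonical order. Finally, keep $x$ with probability $(1+q)^{|a|-N}$. This is a sampler for $\nu$ with constant

$$Z_\nu=(1+q)^N\sum_{j=1}^{\ell_c}N^{2j}q^{2(j-1)}\le2N^2. \tag{17}$$

Adding the state $\emptyset$, Eq. (16) gives a state sampler for $R_*$ with $Z=1+q^3Z_\nu\le9/8$. Thus $\rho\le1/8$, and $\gamma=q^{2\kappa-1}\le2/3$.

Now let one flip take $x\in R_*$ to $y\notin R_*$. Then $x\neq\emptyset$, and we claim that $S(y)\ge2\ell_c$. If $[y]$ is not the whole lattice, this follows from Eq. (15), since a strip has $S=L\ge2\ell_c$.

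If $[y]$ is the whole lattice, then since $|y|\le A+1\le N/4$, the closure process passes through a set $z$ of $\lceil N/2\rceil$ sites, with $S(y)\ge S(z)$. If $z$ has no full lattice row or column, counting occupied rows and columns gives $S(z)\ge2\sqrt{|z|}\ge L$. If it has no empty row or column, the same count applies to its complement. In the remaining case a full and an empty row, or a full and an empty column, coexist, and again $S(z)\ge L$. This proves the claim.

Using $|y|\le|x|+1$ and Eq. (16), we obtain

$$c(x,y)\le\frac{w(y)}N\le\frac{q^{2\kappa\ell_c-|x|-1}}N\le\frac{q^g\,\nu(x)}N. \tag{18}$$

Drawing $x$ from $\nu$, flipping a uniformly random site, and applying rejection therefore gives an exit sampler with

$$\Phi_*=q^gZ_\nu\le2N^2q^g. \tag{19}$$

Let $\chi_*$ and $\chi_B$ be the probabilities that a cycle from $\emptyset$ leaves $R_*$ and reaches $B$, respectively. Consider the usual path from $\emptyset$ to $B$ that grows a square or near-square droplet site by site, one row at a time [14]. A state on this path with $S=k$ has more than $\lfloor(k-1)^2/4\rfloor$ sites, so its weight is at least $q^{g_k}$, where $g_k=\kappa k-\lfloor(k-1)^2/4\rfloor-1$. Since $g_{k+1}-g_k=\kappa-\lfloor k/2\rfloor$, the maximum of $g_k$ is $g_{2\ell_c}=g$. The path has at most $N$ edges, each of conductance at least $q^g/N$, and its $N$ translates are edge-disjoint. Hence

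$$q^g/N\le\chi_B\le\chi_*\le\Phi_*\le2N^2q^g. \tag{20}$$

The complete algorithm starts with a run. If that run ends at $\emptyset$, it repeats the following round until $B$ is reached: leave $R_*$ by (I), using runs as shots, and then make a run from the exit state. Each part is exact, so the whole is exact.

The rounds are independent, and each reaches $B$ with probability $\chi_B/\chi_*$. By (I) and Eq. (14), each costs $O[(\Phi_*/\chi_*)N^{21/2}]$ on average. The mean total cost is therefore

$$O\big[(\Phi_*/\chi_B)\,N^{21/2}\big]=O(N^{27/2}). \tag{21}$$

The factor $q^g=e^{-\Gamma/T}$ has canceled, although Eq. (20) shows that the simulated trajectory lasts on average at least $e^{\Gamma/T}/(2N^2)$ steps. A deadline is handled by the deadline form of (I) at both levels, and can only reduce the numbers of rounds and of changes of closure. This proves (II). Restarting at successive deadlines gives an exact time series, with this cost for each requested time.

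To prove (III), put $k=\lfloor\ell_c/2\rfloor\ge2$, and let $z$ consist of $k$ mutually nonadjacent sites. Adding them one at a time shows that a cycle from $\emptyset$ reaches $z$ with probability $\chi_z\ge q^{k(2\kappa-1)}/(Nk)$. The trajectory can reach $B$ before $z$ only if the first cycle that reaches either one reaches $B$. This has probability at most $\chi_B/\chi_z$.

Since $\kappa>\ell_c-1$, we have $g\ge\kappa\ell_c-1$, whereas $k(2\kappa-1)\le\kappa\ell_c-k$. By Eq. (20),

$$\chi_B/\chi_z\le2N^3k\,q^{k-1}\le\tfrac12. \tag{22}$$

The lattice contains $\lfloor L/2\rfloor^2$ mutually nonadjacent sites, and $k\le L/4$. The number of such configurations $z$ is therefore at least $(\lfloor L/2\rfloor^2/k)^k\ge(L-2)^k$. Each is visited with probability at least $1/2$, and there are $8N$ lattice symmetries. This proves (III).

These results are analytical, and no implementation or timing is reported. The exponent in (II) comes from crude worst-case estimates, chiefly for droplets that are almost equally likely to grow or shrink. The temperature condition describes the discrete-droplet limit in which the cost of MCAMC was analyzed in Ref. [3], but it is more restrictive than the temperatures simulated there. At higher temperatures the algorithm remains exact, and no bound on its cost is claimed. Whether a polynomial bound holds in the continuum-droplet limit, $H\to0$ at fixed $T$, is left open.

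Statement (I) uses only detailed balance and is not tied to the Ising model. Natural candidates for its use are anisotropic and three-dimensional ferromagnets, lattice gases, and crystal growth near equilibrium. In such systems a trap may contain far too many states to list, while its weights and exit moves still admit simple upper bounds. When those bounds are tight and shots are short, the exact kinetics can be simulated without the transient matrix.
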